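\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\hfrak}{\mathfrak{H}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\Bh}{\mathcal{B}(\mathfrak{h})}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
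\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dOmega}{\mathrm{d}\Gamma(\omega)}

\title{\textbf{Renormalization of generalized spin-boson models\\with arbitrary coupling operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which generalized spin-boson (GSB) models admit a self-energy renormalization, with no algebraic assumption on the bounded operators that couple the system to the field, and for every value of the coupling constant. A sequence of regular models converges, after the addition of suitable counterterms acting on the system, if and only if its form factors converge in $L^2$ with weight $(1+\omega)^{-2}$, where $\omega$ is the dispersion relation. For massive fields, or under the usual infrared condition, we obtain norm resolvent convergence to an operator bounded from below, at the optimal rate. The counterterms solve a nonperturbative fixed point equation. For finite-dimensional systems, we also show that the customary second-order counterterm suffices exactly when an explicit commutator integral is finite.
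\end{abstract}

\section{Introduction}

A quantum system linearly coupled to a boson field is described by a \textit{generalized spin-boson} (GSB) model~\cite{AH}. If $\hs$ is the Hilbert space of the system and $\fock$ is the symmetric Fock space over $\hilb=L^2_\mu(X)$, the Hamiltonian on $\hfrak=\hs\otimes\fock$ is
\begin{equation}\label{eq:gsb}
A\otimes I+I\otimes\dOmega+\lambda\sum_{j=1}^r\left(B_j\otimes a^\dag(f_j)+B_j^*\otimes a(f_j)\right),
\end{equation}
with $A=A^*$ and $B_1,\dots,B_r$ bounded, and $\lambda\in\mathbb R$. The form factors $f_j$ used in applications often fail to be square-integrable. Their ultraviolet growth is measured by the spaces $\hilb_{-s}$, defined by
\begin{equation}
\int\frac{|f(k)|^2}{(1+\omega(k))^s}\,\dd\mu(k)<\infty .
\end{equation}
The \textit{self-energy renormalization} problem is to approximate the $f_j$ by normalizable functions, and to add operators acting on $\hs$ alone (counterterms), so that the resulting Hamiltonians converge.

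For massive fields, Lonigro~\cite{Lon} constructed~\eqref{eq:gsb} as a quadratic form when $f_j\in\hilb_{-1}$; see also~\cite{LL}. He reached $f\in\hilb_{-2}$ for the rotating-wave model ($r=1$, $B_1=\sigma_-$), with strong resolvent convergence, under an additional decay hypothesis and, in the borderline case, at small coupling. For $B_1=\sigma_x$, Dam and M\o ller~\cite{DM} identified $\hilb_{-2}$ as the exact threshold, and a Feynman--Kac formula for that model is given in~\cite{FH}. Hinrichs, Lampart and Valent\'in Mart\'in~\cite{HLV} treated $\hilb_{-2}$ at all couplings for normal and for $2$-nilpotent interactions. They also proved a converse for interactions with a common eigenvector, assuming a lower bound on the counterterms. Alvarez, Lill, Lonigro and Valent\'in Mart\'in~\cite{ALLV} then obtained norm resolvent convergence for $f_j\in\hilb_{-2}$ and all \textit{commuting} matrices $B_j$. Beyond $\hilb_{-2}$, certain models have been constructed by changing the Hilbert space~\cite{FHV1,FHV2}; we do not consider such schemes.

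All these results beyond $\hilb_{-1}$ rely on algebraic relations among the $B_j$, and use a counterterm of order $\lambda^2$. To our knowledge the general case has remained open. The authors of~\cite{ALLV} expect iterative methods, such as the one developed for polaron models in~\cite{Lam}, to work for generic $B_j$ when $f_j\in\hilb_{-s}$ with $s<2$, but probably not at $s=2$. We settle the problem on the whole range, by proving that:
\begin{itemize}
\item for arbitrary $B_1,\dots,B_r$ and $\lambda$, and all $f_j\in\hilb_{-2}$ (with $\omega^{-1/2}f_j$ square-integrable on $\{\omega\le1\}$, which is automatic for massive fields), there are counterterms for which the regularized models converge in the norm resolvent sense (Theorem~\ref{thm:exist});
\item conversely, convergence of the form factors in $\hilb_{-2}$ is necessary even for strong resolvent convergence, whatever the counterterms (with the $B_j$ taken linearly independent). This gives a necessary and sufficient condition, the optimal rate and, for $\dim\hs<\infty$, all admissible counterterms (Theorem~\ref{thm:main});
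\item for $\dim\hs<\infty$, the usual counterterm of order $\lambda^2$ works if and only if a commutator integral is finite (Theorem~\ref{thm:second}), and this already fails for a qubit. If $f_j\in\hilb_{-s}$ with $s<2$, a polynomial in $\lambda$ always suffices (Prop.~\ref{prop:poly}).
\end{itemize}

Our main tool is the Dyson expansion of the semigroup in Wick pairings, which has recently been used for polaron models in~\cite{DS}. Its resummation over linked pairings is known from the inchworm method of numerical analysis~\cite{CLY}. We estimate it by a tree bound of the kind that is standard in cluster expansions~\cite{KP}; see~\cite{DK} for such expansions in open quantum systems. As in~\cite{MM,FH}, the cutoff is removed in a normal-ordered formula for the semigroup. The new step is to let the resummed equation determine the counterterm, after which the equation becomes a contraction under the sole assumption $f_j\in\hilb_{-2}$.

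The plan of the paper is the following:
\begin{itemize}
\item Section~\ref{sec:prel} introduces the models and expands their semigroup in the regular case;
\item Section~\ref{sec:prop} constructs the renormalized propagator and the counterterm;
\item Section~\ref{sec:exist} constructs the renormalized Hamiltonian;
\item Section~\ref{sec:opt} proves the converse and the resulting classification;
\item Section~\ref{sec:counter} studies when finitely many orders of the counterterm are enough.
\end{itemize}

\textbf{Nomenclature}. Scalar products are linear in the second entry, $\Omega$ is the vacuum, and $\mathcal N$ is the number operator. Operators on $\hs$ or $\fock$ are identified with their extensions to $\hfrak$. The limit in a resolvent convergence is always required to be a self-adjoint operator on the whole space $\hfrak$. For operator-valued functions we write $(M*Z)(t)=\int_0^tM(t-s)Z(s)\,\dd s$. The letter $C$ denotes constants whose value may change.

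\section{Preliminaries: regular models and their semigroup}\label{sec:prel}

\subsection{Operator-valued form factors}
Let $(X,\mu)$ be $\sigma$-finite, $\omega:X\to(0,\infty)$ measurable, and $\hs$ separable. A vector $\Psi\in\hfrak$ is a sequence of symmetric functions $\Psi^{(n)}:X^n\to\hs$. We combine the data in~\eqref{eq:gsb} into the function $V=\lambda\sum_jf_jB_j$. More generally, a \textit{form factor} will be any Bochner measurable $V:X\to\Bh$.

\begin{definition}
For $s\in\mathbb R$ and $\tau>0$, let $\cV_s$ and $\cW$ be the Banach spaces of form factors with norms
\begin{equation}
\|V\|_s^2=\int(1+\omega)^s\|V\|^2\,\dd\mu,\qquad
|V|_\tau^2=\int\min\Bigl\{\frac\tau\omega,\frac1{\omega^2}\Bigr\}\|V\|^2\,\dd\mu ,
\end{equation}
respectively. We call $V$ \textit{regular} if $V$ and $\omega^{-1/2}V$ belong to $\cV_0$, and we set $V_\Lambda=\one_{\{\omega\le\Lambda\}}V$.
\end{definition}
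The norms $|\cdot|_\tau$ are equivalent and increase with $\tau$. The space $\cW$ consists of the $V\in\cV_{-2}$ with $\int_{\omega\le1}\omega^{-1}\|V\|^2\dd\mu<\infty$, so $\cW=\cV_{-2}$ if $\inf\omega>0$. For $V\in\cW$, each $V_\Lambda$ is regular, and dominated convergence gives
\begin{equation}\label{eq:small}
\lim_{\Lambda\to\infty}|V-V_\Lambda|_\tau=0,\qquad\lim_{\tau\to0}|V|_\tau=0 .
\end{equation}

Let $(a_k\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$. For $V\in\cV_0$, let $a(V)=\int V(k)^*a_k\,\dd\mu(k)$, let $a^\dag(V)$ be its adjoint, and let $\phi(V)=a(V)+a^\dag(V)$. Taking pointwise norms in $\hs$ reduces the usual estimates to the scalar case. Thus $a(V)$ and $a^\dag(V)$ are bounded by $\|V\|_0(\mathcal N+1)^{1/2}$, and $\phi(V)$ is infinitesimally $\dOmega$-bounded when $V$ is regular. In that case
\begin{equation}
H(V)=\dOmega+\phi(V)
\end{equation}
is self-adjoint on $\mathcal D(\dOmega)$ and bounded from below, and~\eqref{eq:gsb} equals $H(V)+A$.

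\subsection{Chord diagrams}
A \textit{chord} is a bounded open interval $c=(x,x')$, of length $|c|$. A \textit{diagram} $\sD$ is a finite set of chords with distinct endpoints. Two chords \textit{cross} if each contains exactly one endpoint of the other. Connectedness and components of a diagram refer to this relation. The union of the chords of a connected diagram is an interval, its \textit{span}.

We integrate over diagrams with the measure $\int\dd\sD=\sum_{n\ge0}\frac1{n!}\int\dd c_1\cdots\dd c_n$, where $\dd c=\dd x\,\dd x'$. By the binomial formula,
\begin{equation}\label{eq:split}
\int\sum_{\sD=\sD_1\sqcup\sD_2}G(\sD_1,\sD_2)\,\dd\sD=\iint G(\sD_1,\sD_2)\,\dd\sD_1\,\dd\sD_2 ,
\end{equation}
and likewise for more than two parts.

\begin{lemma}\label{lem:nest}
Let $\sC$ be a component of a diagram, and let $c$ be a chord of the diagram not in $\sC$. If $c$ contains an endpoint of $\sC$, then it contains the span of $\sC$.
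\end{lemma}
\begin{proof}
A chord of $\sC$ with one endpoint in $c$ lies in $c$, because it does not cross $c$. Every chord crossing it then has an endpoint in $c$ too. The claim follows by connectedness.
\end{proof}

In order to use complex analysis, we let the emission and absorption vertices be independent form factors $V,W\in\cW$. The physical case is $W=V^*$, the pointwise adjoint. Put
\begin{equation}
w(u)=\int\|V\|\,\|W\|\,\e^{-u\omega}\,\dd\mu,\qquad u>0 .
\end{equation}
Let $Z:[0,t]\to\Bh$ be norm continuous, and let $\sD$ be a diagram in $(0,t)$. Let $\bO=\{(s_j,O_j)\}_{j=1}^p$ be a set of \textit{insertions}, with $s_j\in(0,t)$ and $O_j\in\Bh$. List the endpoints and the insertion times, which are distinct outside a null set, as $x_1<\dots<x_n$. Give each chord $c$ a momentum $k_c$. Set $G_i=V(k_c)$ if $x_i$ is the left endpoint of $c$, $G_i=W(k_c)$ if it is the right endpoint, and $G_i=O_j$ if $x_i=s_j$. The \textit{amplitude} of $\sD$ is
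\begin{equation}\label{eq:amp}
\cA_t[Z](\sD,\bO)=\int Z(t-x_n)G_nZ(x_n-x_{n-1})\cdots G_1Z(x_1)\prod_{c\in\sD}\e^{-|c|\omega(k_c)}\dd\mu(k_c),
\end{equation}
with $\cA_t[Z](\emptyset,\emptyset)=Z(t)$. We call $\sD$ \textit{anchored} if the span of each of its components contains an insertion time. In particular, the empty diagram is anchored.

\begin{definition}[Self-energy]
For $u>0$, let $\Sigma[Z](u)$ be the integral, over all connected diagrams with span $(0,u)$, of~\eqref{eq:amp} with no insertions and with the two outermost factors $Z$ omitted. Here, for $n\ge1$ chords, one sums over the connected pairings of $0=x_1<\dots<x_{2n}=u$ and integrates over $x_2,\dots,x_{2n-1}$. Let $\sigma_n(u)$ be the same integral of $\prod_cw(|c|)$, restricted to diagrams with $n$ chords.
\end{definition}
For instance, the term with one chord is $\int W Z(u)V\e^{-u\omega}\dd\mu$. The term with $n$ chords contains $2n-1$ factors $Z$, all evaluated in $[0,u]$. If $V$ and $W$ are regular, then $w\le w(0)<\infty$ and $\sigma_n(u)\le(2n-1)!!\,w(0)^nu^{2n-2}/(2n-2)!$. Hence, for every $R>0$,
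\begin{equation}\label{eq:regsigma}
\sum_{n\ge1}nR^n\sigma_n(u)\quad\text{is bounded on bounded intervals (regular case).}
\end{equation}

\subsection{Expansion of the semigroup}
Given a $\Bh$-valued function $\mathcal C_t(\bO)$ of the insertions, define kernels, for $k\in X^i$ and $q\in X^j$, by
\begin{multline}\label{eq:kernel}
\mathcal K_{ij}(k,q)=(-1)^{i+j}\int_{(0,t)^{i+j}}\prod_{\alpha=1}^i\e^{-(t-s_\alpha)\omega(k_\alpha)}\prod_{\beta=1}^j\e^{-s'_\beta\omega(q_\beta)}\\
\times\mathcal C_t\bigl(\{(s_\alpha,V(k_\alpha))\}_\alpha\cup\{(s'_\beta,W(q_\beta))\}_\beta\bigr)\,\dd s\,\dd s' .
\end{multline}
They define a normal-ordered form on vectors with finitely many bosons:
\begin{multline}\label{eq:U}
\langle\Phi,U_t\Psi\rangle=\sum_{i,j,l\ge0}\frac{\sqrt{(l+i)!\,(l+j)!}}{l!\,i!\,j!}\int\e^{-t(\omega(p_1)+\dots+\omega(p_l))}\\
\times\bigl\langle\Phi^{(l+i)}(k,p),\mathcal K_{ij}(k,q)\Psi^{(l+j)}(q,p)\bigr\rangle_\hs\,\dd^{\,i+j+l}\mu .
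\end{multline}

\begin{lemma}\label{lem:wick}
Let $V$ be regular, $W=V^*$, and $E=E^*\in\Bh$. Put $Z_0(s)=\e^{-sE}$ and $Z_E(t)=\int\cA_t[Z_0](\sD,\emptyset)\,\dd\sD$. Then:
\begin{itemize}
\item[(i)] $\e^{-t(H(V)+E)}$ is given by~\eqref{eq:U} with $\mathcal C_t(\bO)=\int\cA_t[Z_0](\sD,\bO)\,\dd\sD$;
\item[(ii)] this function equals $\int_{\rm anchored}\cA_t[Z_E](\sD,\bO)\,\dd\sD$;
\item[(iii)] $Z_E$ is the unique norm continuous solution, on any interval $[0,\tau]$, of
\begin{equation}\label{eq:dyson}
Z(t)=I+\int_0^t\bigl(-EZ(s)+(\Sigma[Z]*Z)(s)\bigr)\,\dd s .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
All integrals over diagrams converge absolutely, because $\int\prod_cw(|c|)\,\dd\sD\le\e^{w(0)t^2/2}$.

$(i)$ Iterate Duhamel's formula, taking $\phi(V)$ as a perturbation of $\dOmega+E$. On a vector with at most $l$ bosons, the $n$th term and the $n$th remainder are $O(C^n\sqrt{(l+n)!}/n!)$, so the Dyson series converges to the semigroup. Now normal order each term, using the commutation relations and $a_k\e^{-s\dOmega}=\e^{-s\omega(k)}\e^{-s\dOmega}a_k$, and leave the factors in $\Bh$ in their time order. By Wick's theorem there are three possibilities. A creation operator at time $x$ may be contracted with an annihilation operator at a time $x'>x$, which gives the chord $(x,x')$. An uncontracted creation operator is moved to time $t$, and an uncontracted annihilation operator is moved to time $0$; these give the insertions in~\eqref{eq:kernel}. Each vertex carries a sign $-1$. The result is~\eqref{eq:U}.

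$(ii)$ Let $\sD_1\subset\sD$ be the union of the components whose span contains an insertion time. Any other chord contains no insertion time and, by Lemma~\ref{lem:nest}, no endpoint of $\sD_1$. It therefore lies in one of the gaps into which these points divide $(0,t)$. Conversely, placing arbitrary diagrams in the gaps of an anchored diagram does not change $\sD_1$. By~\eqref{eq:split}, integrating over the diagrams in a gap replaces $Z_0$ by $Z_E$ there.

$(iii)$ For $\sD\ne\emptyset$, let $\sC$ be the component containing the largest endpoint, and let $(x,x')$ be its span. By Lemma~\ref{lem:nest}, no other chord contains an endpoint of $\sC$. So the other chords form arbitrary diagrams in $(0,x)$ and in the gaps of $\sC$, and
\[
Z_E(t)=\e^{-tE}+\int_{0<x<x'<t}\e^{-(t-x')E}\,\Sigma[Z_E](x'-x)\,Z_E(x)\,\dd x\,\dd x' .
\]
This is equivalent to~\eqref{eq:dyson}. By~\eqref{eq:regsigma}, two continuous solutions satisfy
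\[
\|Z(t)-Z'(t)\|\le C\int_0^t\sup_{s'\le s}\|Z(s')-Z'(s')\|\,\dd s,
\]
so they coincide by Gr\"onwall's lemma.
\end{proof}

\section{The renormalized propagator}\label{sec:prop}

\subsection{Heuristics}
For singular form factors, $\Sigma[Z](u)$ need not be integrable at $u=0$, and~\eqref{eq:dyson} loses its meaning. Suppose, however, that we choose $E=\int_0^\tau\Sigma[Z](u)\,\dd u$. Then~\eqref{eq:dyson} becomes
\begin{equation}\label{eq:ren}
Z+M[Z]*Z=I\quad\text{on }[0,\tau],\qquad M[Z](s)=\int_s^\tau\Sigma[Z](u)\,\dd u .
\end{equation}
This equation only requires $u\,\Sigma[Z](u)$ to be integrable. For a single chord, that is the condition $V\in\cV_{-2}$. We will see that the same condition controls all connected diagrams. We can then solve~\eqref{eq:ren} first, and read off $E$ afterwards.

\subsection{The fixed point}
Let $\mathcal O_\tau=\{(V,W)\in\cW^2:\ |V|_\tau<1/16,\ |W|_\tau<1/16\}$.

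\begin{lemma}\label{lem:tree}
For $(V,W)\in\mathcal O_\tau$, the function $\ell(u)=\sum_{n\ge1}2n\,4^n\sigma_n(u)$ satisfies
\begin{equation}\label{eq:ell}
\int_0^\tau u\,\ell(u)\,\dd u\le\frac18 .
\end{equation}
If $Z$ and $Z'$ are bounded by $2$, then
\begin{equation}\label{eq:sigmabound}
\|\Sigma[Z](u)\|\le\ell(u),\qquad\|\Sigma[Z](u)-\Sigma[Z'](u)\|\le\ell(u)\sup_{s\le u}\|Z(s)-Z'(s)\| .
\end{equation}
\end{lemma}
\begin{proof}
Give each chord of length at most $\tau$ the weight $w(|c|)$. Since $\int_0^\tau u\e^{-u\omega}\dd u\le\min\{\tau/\omega,1/\omega^2\}$, the chords containing a given point have total weight
\[
\int_0^\tau u\,w(u)\,\dd u\le|V|_\tau|W|_\tau=:\delta\le\frac1{256}.
\]
A chord crossing a given chord contains one of its two endpoints, so such chords have total weight at most $2\delta$.

By translation invariance, $\int_0^\tau u\,\sigma_n(u)\,\dd u$ is the total weight of the connected diagrams with $n$ chords whose span contains the origin and has length at most $\tau$. The crossing graph of such a diagram has a spanning tree, rooted at a chord that contains the origin. There are $n^{n-1}$ rooted trees on $n$ labeled vertices. Integrating from the leaves to the root, we get
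\[
\int_0^\tau u\,\sigma_n(u)\,\dd u\le\frac{n^{n-1}}{n!}\,\delta\,(2\delta)^{n-1}\le\frac{(2\e\delta)^n}{2n}.
\]
Thus the integral in~\eqref{eq:ell} is at most $\sum_{n\ge1}(8\e\delta)^n<1/8$. Finally, \eqref{eq:sigmabound} follows by bounding, or telescoping, the $2n-1$ factors $Z$ in the term with $n$ chords.
\end{proof}

Below, ``holomorphic'' means holomorphic along complex lines in $\mathcal O_\tau$. On a sufficiently small disc $|\zeta|\le\rho$, the functions $V+\zeta V'$ and $W+\zeta W'$ are dominated by $\|V\|+\rho\|V'\|$ and $\|W\|+\rho\|W'\|$. All our majorants can then be chosen independent of $\zeta$, so the series and integrals that we use preserve holomorphy.

\begin{proposition}\label{prop:fixed}
For $(V,W)\in\mathcal O_\tau$, Eq.~\eqref{eq:ren} has a unique norm continuous solution $Z$ with $\sup\|Z\|\le2$, and $Z$ is holomorphic in $(V,W)$. If $V$ and $W$ are regular, the \emph{counterterm}
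\begin{equation}\label{eq:counter}
E^\tau(V,W)=\int_0^\tau\Sigma[Z](u)\,\dd u\in\Bh
\end{equation}
is well defined, and holomorphic along lines of regular pairs. If moreover $W=V^*$, then $E^\tau(V):=E^\tau(V,V^*)$ is self-adjoint, and $Z=Z_E$ on $[0,\tau]$ for $E=E^\tau(V)$.
\end{proposition}
\begin{proof}
If $\int_0^\tau\|M\|\le1/8$, the equation $Y+M*Y=I$ has the unique continuous solution
\[
Y_M(t)=I+\sum_{n\ge1}(-1)^n\int_0^tM^{*n}(s)\,\dd s,\qquad\|Y_M(t)\|\le\frac87,
\]
where $M^{*n}$ is the $n$-fold convolution. For two such functions $M$ and $M'$, the difference $Y=Y_M-Y_{M'}$ solves $Y+M*Y=(M'-M)*Y_{M'}$. Therefore
\begin{equation}\label{eq:Y}
\sup_{s\le t}\|Y_M(s)-Y_{M'}(s)\|\le2\int_0^t\|M(s)-M'(s)\|\,\dd s .
\end{equation}
By Lemma~\ref{lem:tree} and Fubini's theorem,
\[
\int_0^\tau\|M[Z]\|\le\frac18,\qquad\int_0^\tau\|M[Z]-M[Z']\|\le\frac18\sup\|Z-Z'\| .
\]
So $Z\mapsto Y_{M[Z]}$ is a contraction, with constant $1/4$, of the ball of radius $2$ in $C([0,\tau];\Bh)$. Its iterates starting from $Z=I$ are holomorphic and converge uniformly. This proves the first claim, and the claims about~\eqref{eq:counter} follow from~\eqref{eq:regsigma}.

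Now let $W=V^*$, and suppose that $Z$ has self-adjoint values. Taking the adjoint of an amplitude amounts to reflecting the diagram, and reflection preserves connectedness. Hence $\Sigma[Z]$ and $M[Z]$ have self-adjoint values. So does $M[Z]^{*n}$, as one sees by reversing the order of its integration variables. Thus the iteration preserves self-adjointness, and $E=E^\tau(V)$ is self-adjoint. Inserting $M[Z](s)=E-\int_0^s\Sigma[Z]$ in~\eqref{eq:ren} gives~\eqref{eq:dyson}, so $Z=Z_E$ by Lemma~\ref{lem:wick}(iii).
\end{proof}

\section{Generalized spin-boson models with $f_1,\dots,f_r\in\hilb_{-2}$}\label{sec:exist}

For $(V,W)\in\mathcal O_\tau$ and $0<t\le\tau$, let $U_t(V,W)$ be the form~\eqref{eq:U} associated with
\begin{equation}
\mathcal C_t(\bO)=\int_{\rm anchored}\cA_t[Z](\sD,\bO)\,\dd\sD ,
\end{equation}
where $Z$ is the solution in Prop.~\ref{prop:fixed}. The counterterm does not appear in this definition.

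\begin{lemma}\label{lem:U}
$U_t(V,W)$ extends to an operator on $\hfrak$ of norm at most $3$. Its matrix elements are holomorphic on $\mathcal O_\tau$.
\end{lemma}
\begin{proof}
An amplitude with $p$ insertions contains $2|\sD|+p+1$ factors $Z$. Its norm is therefore at most $2^{p+1}\prod_j\|O_j\|\prod_c4w(|c|)$. Decompose an anchored diagram into components, and drop the condition that different components do not cross. By~\eqref{eq:split} and~\eqref{eq:ell},
\[
\int_{\rm anchored}\prod_c4w(|c|)\,\dd\sD\le\exp\Bigl(p\sum_{n\ge1}4^n\int_0^\tau u\,\sigma_n(u)\,\dd u\Bigr)\le\e^{p/8}.
\]
Thus $\|\mathcal C_t(\bO)\|\le2\cdot3^p\prod_j\|O_j\|$, and
\begin{equation}\label{eq:dom}
\|\mathcal K_{ij}(k,q)\|\le2\prod_\alpha F_t(k_\alpha)\prod_\beta F_t(q_\beta),\qquad F_t=v\,\frac{1-\e^{-t\omega}}\omega,
\end{equation}
where $v=3\max\{\|V\|,\|W\|\}$.

Let $\widehat U_t$ be the form~\eqref{eq:U} on $\fock$ with the nonnegative kernels $\prod F_t(k_\alpha)\prod F_t(q_\beta)$. Suppose first that $v$ is regular. Lemma~\ref{lem:wick}(i), applied with $\hs=\mathbb C$, $E=0$ and form factor $-v$, gives
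\[
\e^{-tH(-v)}=\exp\Bigl(\int v^2\Bigl[\frac t\omega-\frac{1-\e^{-t\omega}}{\omega^2}\Bigr]\dd\mu\Bigr)\,\widehat U_t .
\]
Completing the square shows that $H(-v)\ge-\int v^2\omega^{-1}\dd\mu$. Hence
\[
\|\widehat U_t\|\le\exp\Bigl(\int v^2\,\frac{1-\e^{-t\omega}}{\omega^2}\,\dd\mu\Bigr)\le\exp\bigl(|v|_\tau^2\bigr).
\]
This bound extends to all $v$ by monotone convergence. Taking pointwise norms in~\eqref{eq:U} and using~\eqref{eq:dom}, we find $\|U_t(V,W)\|\le2\e^{18/256}<3$. Holomorphy follows from that of $Z$ and from the majorants above.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $V\in\cW$, and let $\tau>0$ satisfy $|V|_\tau\le1/32$, as all small $\tau$ do. There is a unique self-adjoint operator $H^\tau_V\ge-\tau^{-1}\log3$ on $\hfrak$ such that $\e^{-tH^\tau_V}=U_t(V,V^*)$ for $0<t\le\tau$. It has the following properties:
\begin{itemize}
\item[(i)] if $V$ is regular, then $H^\tau_V=H(V)+E^\tau(V)$;
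\item[(ii)] if also $|V'|_\tau\le1/32$, then
\begin{equation}\label{eq:lip}
\bigl\|(H^\tau_V+2/\tau)^{-1}-(H^\tau_{V'}+2/\tau)^{-1}\bigr\|\le300\,\tau\,|V-V'|_\tau ;
\end{equation}
\item[(iii)] if $|V|_\tau<1/32$, the $V_n$ are regular, and $V_n\to V$ in $\cW$, then for every $A=A^*\in\Bh$
\begin{equation}
H(V_n)+E^\tau(V_n)+A\to H^\tau_V+A\quad\text{in the norm resolvent sense,}
\end{equation}
and the resolvents differ by $O(|V_n-V|_\tau)$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $U_t(V)=U_t(V,V^*)$. Let $V\ne V'$ both have norm at most $1/32$, and consider the complex line
\[
\zeta\mapsto\bigl(V+\zeta(V'-V),\ V^*+\zeta(V'-V)^*\bigr).
\]
It stays in $\mathcal O_\tau$ as long as the distance from $\zeta$ to $[0,1]$ is less than $(32|V-V'|_\tau)^{-1}$. Lemma~\ref{lem:U} and Cauchy's estimate for the derivative give
\begin{equation}\label{eq:lipU}
\|U_t(V)-U_t(V')\|\le96\,|V-V'|_\tau,\qquad0<t\le\tau .
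\end{equation}

For regular $V$, Lemma~\ref{lem:wick} and Prop.~\ref{prop:fixed} show that $U_t(V)=\e^{-t(H(V)+E^\tau(V))}$, which is $(i)$. For general $V$, apply this to $V_\Lambda$. By~\eqref{eq:small} and~\eqref{eq:lipU}, the corresponding semigroups converge in norm to $U_t(V)$, uniformly for $t\le\tau$. By the semigroup law they converge uniformly on every bounded interval. The limit is therefore a strongly continuous semigroup of self-adjoint operators, of the form $\e^{-tH^\tau_V}$. The lower bound follows from $\|U_\tau(V)\|\le3$.

$(ii)$ For $(j-1)\tau<t\le j\tau$, telescoping $U_{t/j}(V)^j-U_{t/j}(V')^j$ gives
\[
\bigl\|\e^{-tH^\tau_V}-\e^{-tH^\tau_{V'}}\bigr\|\le96\,j\,3^{j-1}|V-V'|_\tau .
\]
Multiply by $\e^{-2t/\tau}$, integrate, and use $96\,(1-3\e^{-2})^{-2}<300$.

$(iii)$ This follows from $(i)$, $(ii)$ and the resolvent identities, since $A$ is bounded.
\end{proof}

By~\eqref{eq:small}, the condition on $\tau$ places no restriction on the coupling constant: $1/\tau$ is just the energy scale at which the counterterm is normalized.

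\begin{remark}
For the rotating-wave model, $V=\lambda f\sigma_-$, the function $Z$ is diagonal. A connected diagram with two or more chords begins with two emissions, and so vanishes. One finds
\[
E^\tau(V)=\lambda^2\sigma_+\sigma_-\int|f|^2\,\frac{1-\e^{-\tau\omega}}\omega\,\dd\mu .
\]
This is a renormalization of the excitation energy, as in~\cite{Lon,HLV}.
\end{remark}

\section{Optimality of the condition $f_1,\dots,f_r\in\hilb_{-2}$}\label{sec:opt}

We now show that no choice of counterterms can go beyond $\cV_{-2}$. The idea is to recover $V$ from commutators of the Hamiltonian with bounded field observables, since these commutators do not involve the counterterm.

Let $X_j=\{2^j\le1+\omega<2^{j+1}\}$ for $j\ge0$. Let $\mathcal G$ be the set of $g\in\hilb$ that vanish outside finitely many $X_j$ and satisfy $\|(1+\omega)g\|\le1$.

\begin{lemma}\label{lem:comm}
For each $g\in\mathcal G$ there are contractions $T_g,S_g$ on $\hfrak$, and a real-linear map $L_g:\cV_{-2}\to\mathcal B(\hfrak)$, such that:
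\begin{itemize}
\item[(i)] $\|L_g(V)\|\le16\|V\|_{-2}$, and $\langle u\otimes\Omega,L_g(V)\,u'\otimes\Omega\rangle=\int\bar g\,\langle u,Vu'\rangle\,\dd\mu$ for $u,u'\in\hs$;
\item[(ii)] if $V$ is regular, $E=E^*\in\Bh$, and $R=(H(V)+E-\ii)^{-1}$, then
\begin{equation}\label{eq:comm}
RT_g-T_gR=R\bigl(S_g+L_g(V)\bigr)R .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $P_j$ project onto the states with no boson in $X_0\cup\dots\cup X_j$, and let $P_{-1}=I$. Put $g_j=\one_{X_j}g$ and $V_{\le j}=\one_{X_0\cup\dots\cup X_j}V$. Define
\[
T_g=\sum_jP_j\,a(g_j),\qquad S_g=\sum_jP_j\,a(\omega g_j).
\]
The operator $a^\dag(g_j)P_j$ has norm $\|g_j\|$, and its range lies in that of $P_{j-1}-P_j$. These projections are mutually orthogonal, so $\|T_g\|\le\|g\|\le1$. In the same way, $\|S_g\|\le\|\omega g\|\le1$.

We compute commutators on the vectors in $\mathcal D(\dOmega)$ with finitely many bosons, which form a core for $H(V)+E$. There $[T_g,E]=0$ and $[T_g,\dOmega]=S_g$. The operator $P_ja(g_j)$ commutes with $\phi(V-V_{\le j})$, while $P_ja^\dag(V_{\le j})=0$ and $a(V_{\le j})P_j=0$. Hence $[T_g,\phi(V)]=L_g(V)$, where
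\[
L_g(V)=\sum_j\Bigl(P_j\int\bar g_jV\,\dd\mu+P_j\,a(g_j)\,a(V_{\le j})-a^\dag(V_{\le j})\,P_j\,a(g_j)\Bigr).
\]
This expression makes sense for all $V\in\cV_{-2}$, and it has the stated vacuum matrix elements.

Its $j$th summand has norm at most $(2+\sqrt2)\|g_j\|\,\|V_{\le j}\|_0$. Set $\alpha_j=\|(1+\omega)g_j\|$ and $\beta_i=\|\one_{X_i}V\|_{-2}$. By Young's inequality for sequences,
\[
\|L_g(V)\|\le4\sum_j\sum_{i\le j}2^{i+1-j}\alpha_j\beta_i\le16\,\|V\|_{-2} .
\]
Since $T_g$ and the commutator are bounded, the commutator identity extends from the core to the domain, and this gives~\eqref{eq:comm}.
\end{proof}

From now on in this section, the form factors take values in a fixed finite-dimensional subspace $\mathcal L\subset\Bh$. This is automatic if $\dim\hs<\infty$. It also holds for~\eqref{eq:gsb} with any $\hs$, taking $\mathcal L$ to be the span of $B_1,\dots,B_r$.

\begin{proposition}\label{prop:nec}
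Let the $V_n$ be regular and $\mathcal L$-valued, and let $E_n=E_n^*\in\Bh$. Suppose that $H(V_n)+E_n\to H$ in the strong resolvent sense. Then $V_n$ converges in $\cV_{-2}$ to some $V$, and for large $n$
\begin{equation}\label{eq:lower}
\|V_n-V\|_{-2}\le C\,\bigl\|(H(V_n)+E_n-\ii)^{-1}-(H-\ii)^{-1}\bigr\| .
\end{equation}
\end{proposition}
\begin{proof}
Choose unit vectors $u_1,\dots,u_d\in\hs$ and $\rho>0$ such that $\|B\|\le\rho\sum_{a,b}|\langle u_a,Bu_b\rangle|$ for all $B\in\mathcal L$. Fix $\eta\in(0,1)$ with $48\rho d^2\eta\le1/2$. We claim that, if $\Phi_a$ and $\Psi_a$ are within distance $\eta$ of $u_a\otimes\Omega$ for every $a$, then every $\mathcal L$-valued $V'\in\cV_{-2}$ satisfies
\begin{equation}\label{eq:coercive}
\|V'\|_{-2}\le2\rho\sum_{a,b}\sup_{g\in\mathcal G}|\langle\Phi_a,L_g(V')\Psi_b\rangle| .
\end{equation}
Indeed, for the vectors $u_a\otimes\Omega$ themselves this holds with $\rho$ in place of $2\rho$, by Lemma~\ref{lem:comm}(i) and duality. Changing the vectors changes each matrix element by at most $48\eta\|V'\|_{-2}$.

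Let $R_n$ and $R$ be the two resolvents in~\eqref{eq:lower}. Both $R_n\to R$ and $R_n^*\to R^*$ hold strongly. Since $R$ and $R^*$ have dense range, there are vectors $\xi_a,\xi'_a$ such that $R^*\xi_a$ and $R\xi'_a$ are within $\eta/2$ of $u_a\otimes\Omega$. For large $n$, \eqref{eq:coercive} therefore applies to $\Phi^n_a=R_n^*\xi_a$ and $\Psi^n_a=R_n\xi'_a$. By~\eqref{eq:comm},
\begin{equation}\label{eq:matrixel}
\langle\Phi^n_a,L_g(V_n)\Psi^n_b\rangle=\langle\Phi^n_a,T_g\xi'_b\rangle-\langle\xi_a,T_g\Psi^n_b\rangle-\langle\Phi^n_a,S_g\Psi^n_b\rangle .
\end{equation}
The right-hand side is bounded uniformly in $n$ and $g$. Hence $\sup_n\|V_n\|_{-2}<\infty$.

Let $\epsilon_{nn'}=\sum_a(\|\Phi^n_a-\Phi^{n'}_a\|+\|\Psi^n_a-\Psi^{n'}_a\|)$. The right-hand sides of~\eqref{eq:matrixel} for $n$ and $n'$ differ by at most $C\epsilon_{nn'}$. By the bound just proved, replacing $\Phi^{n'}_a,\Psi^{n'}_b$ by $\Phi^n_a,\Psi^n_b$ on the left-hand side for $n'$ also costs at most $C\epsilon_{nn'}$. Thus
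\[
\sup_{g\in\mathcal G}|\langle\Phi^n_a,L_g(V_n-V_{n'})\Psi^n_b\rangle|\le C\epsilon_{nn'} ,
\]
and~\eqref{eq:coercive} gives $\|V_n-V_{n'}\|_{-2}\le C\epsilon_{nn'}$. So $(V_n)$ is a Cauchy sequence, and letting $n'\to\infty$ yields~\eqref{eq:lower}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(V_n)$ be a sequence of regular, $\mathcal L$-valued form factors.
\begin{itemize}
\item[(i)] There exist self-adjoint $E_n\in\Bh$ such that $H(V_n)+E_n$ converges in the strong resolvent sense if and only if $(V_n)$ converges in $\cV_{-2}$.
\end{itemize}
Suppose further that $V_n\to V$ in $\cW$, which is the same condition if $\inf\omega>0$, and fix $\tau$ with $|V|_\tau<1/32$.
\begin{itemize}
\item[(ii)] For $E_n=E^\tau(V_n)+A$, with $A=A^*\in\Bh$, and for large $n$,
\begin{equation}\label{eq:rate}
\frac1C\|V_n-V\|_{-2}\le\bigl\|(H(V_n)+E_n-\ii)^{-1}-(H^\tau_V+A-\ii)^{-1}\bigr\|\le C\,|V_n-V|_\tau .
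\end{equation}
The lower bound holds for every sequence of counterterms with the same limit Hamiltonian.
\item[(iii)] If $\dim\hs<\infty$, then $H(V_n)+E_n$ converges in the strong resolvent sense if and only if $E_n-E^\tau(V_n)$ converges to some matrix $A$. In that case it converges to $H^\tau_V+A$ in the norm resolvent sense.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Necessity is Prop.~\ref{prop:nec}. If $\inf\omega>0$, sufficiency is Theorem~\ref{thm:exist}. In general, write $V_n=V_n'+V_n''$ with $V_n'=\one_{\{\omega\le1\}}V_n$. Then $V_n'$ converges in $\cV_0$ and $V_n''$ converges in $\cW$. For small $\tau$, the operators $G_n=H(V''_n)+E^\tau(V''_n)$ converge in the norm resolvent sense, so $\e^{-\ii tG_n}$ converges strongly.

Each $G_n$ commutes with the number $\mathcal N'$ of bosons in $\{\omega\le1\}$. The operators $\phi(V_n')$ raise $\mathcal N'$ by at most one, and are bounded by $C(\mathcal N'+1)^{1/2}$. They converge in norm on each spectral subspace $\{\mathcal N'\le l\}$. On such a subspace, expand $\e^{-\ii t(G_n+\phi(V'_n))}$ in a Dyson series in $\phi(V_n')$. The $j$th term is bounded by $(C|t|)^j\sqrt{(l+j)!}/j!$, uniformly in $n$, and converges strongly as $n\to\infty$ to a strongly continuous function of $t$. Hence the unitary groups converge strongly to a strongly continuous unitary group. Taking Laplace transforms, $H(V_n)+E^\tau(V_n'')$ converges in the strong resolvent sense.

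$(ii)$ Combine Theorem~\ref{thm:exist}(iii) with~\eqref{eq:lower}.

$(iii)$ Put $\Theta_n=E_n-E^\tau(V_n)$. If $\Theta_n\to A$, the claim follows from Theorem~\ref{thm:exist}. Conversely, suppose that $H(V_n)+E_n\to H$. Let $R_n$ and $\tilde R_n$ be the resolvents at $\ii$ of $H(V_n)+E_n$ and $H^\tau_{V_n}$, with strong limits $R$ and $\tilde R$. Then $\tilde R_n-R_n=R_n\Theta_n\tilde R_n$. If $\Theta_n$ were unbounded, a subsequence of $\Theta_n/\|\Theta_n\|$ would converge to some $\Theta\ne0$ with $R\Theta\tilde R=0$. This is impossible, because $R$ is injective and $\tilde R$ has dense range. So $\Theta_n$ is bounded. Each of its limit points $A$ satisfies $H=H^\tau_V+A$, so there is only one.
\end{proof}

\begin{remark}
For the sharp cutoff $V_\Lambda$, both sides of~\eqref{eq:rate} are of order $(\int_{\omega>\Lambda}\omega^{-2}\|V\|^2\dd\mu)^{1/2}$, which is thus the exact rate. Moreover, the limit is never trivial, in the sense that it determines $V$. Indeed, if two sequences of models have the same limit, Prop.~\ref{prop:nec} applies to the interlaced sequence.
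\end{remark}

\section{The structure of the counterterms}\label{sec:counter}

\subsection{The second-order counterterm}
The counterterm used in~\cite{HLV,ALLV} is $\int\omega^{-1}V_\Lambda^*V_\Lambda\,\dd\mu$. We now determine exactly when it works. The proof uses the completion of the square on which~\cite{ALLV} is based.

\begin{theorem}\label{thm:second}
Let $\dim\hs<\infty$, $V\in\cW$, and $F=V/\omega$. The operators
\begin{equation}
Q_\Lambda=H(V_\Lambda)+\int\omega^{-1}V_\Lambda^*V_\Lambda\,\dd\mu
\end{equation}
converge in the strong resolvent sense as $\Lambda\to\infty$ if and only if
\begin{equation}\label{eq:I}
\mathcal I(V)=\iint_{\omega(k),\,\omega(p)>1}\min\{\omega(k),\omega(p)\}\,\bigl\|[F(k),F(p)]\bigr\|^2\,\dd\mu(k)\,\dd\mu(p)<\infty .
\end{equation}
In that case they converge in the norm resolvent sense.
\end{theorem}
\begin{proof}
Let $b_k=a_k+F(k)$, acting sector by sector, and define
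\[
\fq(\Psi)=\int\omega(k)\,\|b_k\Psi\|^2\,\dd\mu(k)\in[0,\infty].
\]
Define $\fq_\Lambda$ in the same way, with $F_\Lambda$ in place of $F$. On $\mathcal D(\dOmega^{1/2})$, this is the quadratic form of $Q_\Lambda$, so $Q_\Lambda\ge0$. By Fatou's lemma along almost everywhere convergent subsequences, $\fq$ is lower semicontinuous, and $\fq(\Psi)\le\liminf\fq_{\Lambda_n}(\Psi_n)$ whenever $\Psi_n\to\Psi$ and $\Lambda_n\to\infty$.

Suppose that $Q_{\Lambda_n}\to Q$ in the strong resolvent sense, and let $\bar\fq$ be the form of $Q$, extended by $+\infty$. For all $\Psi_n\to\Psi$ with $\Psi_n\in\mathcal D(\dOmega^{1/2})$, we have
\begin{equation}\label{eq:sandwich}
\fq(\Psi)\le\bar\fq(\Psi)\le\liminf_n\fq_{\Lambda_n}(\Psi_n).
\end{equation}
The second inequality holds because $\min\{Q_{\Lambda_n},r\}\to\min\{Q,r\}$ strongly for each $r>0$. For the first one, let $\Psi=(Q+1)^{-1}\xi$. The vectors $\Psi'_n=(Q_{\Lambda_n}+1)^{-1}\xi$ converge to $\Psi$, and $\fq_{\Lambda_n}(\Psi'_n)\to\bar\fq(\Psi)$. So $\fq\le\bar\fq$ on $\mathcal D(Q)$, and then on the form domain by lower semicontinuity.

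\textit{Necessity.} Let $\Psi\in\mathcal D(Q)$, so that $\fq(\Psi)<\infty$ by~\eqref{eq:sandwich}. Put
\[
\chi(k,p)=(b_k\Psi)^{(1)}(p)+F(p)\,(b_k\Psi)^{(0)} .
\]
Then $\iint_{\omega(p)>1}\omega(k)\|\chi(k,p)\|^2\,\dd^2\mu<\infty$. A direct computation gives
\[
\chi(p,k)-\chi(k,p)=[F(k),F(p)]\,\Psi^{(0)} .
\]
So the integral in~\eqref{eq:I} is finite when the commutator is applied to $\Psi^{(0)}$. Since $\mathcal D(Q)$ is dense, the vectors $\Psi^{(0)}$ exhaust $\hs$, and~\eqref{eq:I} follows.

\textit{Sufficiency.} We first construct trial states. Let $\iota u=u\otimes\Omega$. Let $G=\one_{\{\omega>\kappa\}}F$, with $\kappa\ge1$ so large that $\exp(\|G\|_0^2)-1\le1/100$. Let $\Pi_n(k_1,\dots,k_n)$ be the average of the products of $G(k_1),\dots,G(k_n)$ over all orderings in which $\omega$ is nonincreasing from left to right, with $\Pi_0=I$. Define $J:\hs\to\hfrak$ by
\[
(Ju)^{(n)}=\frac{(-1)^n}{\sqrt{n!}}\,\Pi_nu ,
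\]
so that $\|J-\iota\|\le1/10$. For $\omega(k)\le\kappa$ we have $b_kJu=F(k)Ju$. For $\omega(k)>\kappa$,
\[
(b_kJu)^{(n)}=\frac{(-1)^{n+1}}{\sqrt{n!}}\bigl(\Pi_{n+1}(k,k_1,\dots,k_n)-G(k)\Pi_n(k_1,\dots,k_n)\bigr)u .
\]
When $k$ is deleted from the admissible orderings of the $n+1$ points, each admissible ordering of the others occurs equally often. We may therefore estimate the bracket by commuting $G(k)$ to the left in each product. It only passes factors of higher or equal energy, so the bracket has norm at most
\[
\sum_{i:\ \omega(k_i)\ge\omega(k)}\|[G(k),G(k_i)]\|\prod_{j\ne i}\|G(k_j)\| .
\]
Consequently,
\[
\fq(Ju)\le\|Ju\|^2\int_{\omega\le\kappa}\frac{\|V\|^2}\omega\,\dd\mu+\|u\|^2\,\mathcal I(V)\sum_{n\ge1}\frac{n^2}{n!}\|G\|_0^{2n-2}\le C\|u\|^2 .
\]
Define $J_\Lambda$ in the same way from $G_\Lambda$. Then $J_\Lambda u\in\mathcal D(\dOmega^{1/2})$, $J_\Lambda\to J$, and $\|J_\Lambda-\iota\|\le1/10$. Moreover $\fq_\Lambda(J_\Lambda u)$ increases to $\fq(Ju)$, because its integrand is that of $\fq(Ju)$ restricted to energies at most $\Lambda$.

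Now fix $\tau$ with $|V|_\tau<1/32$, and write $H^\tau_{V_\Lambda}=Q_\Lambda+\Theta_\Lambda$ with $\Theta_\Lambda\in\Bh$. We must show that $\Theta_\Lambda$ converges. Since $H^\tau_{V_\Lambda}\ge-2/\tau$, the bound on the trial states gives $J_\Lambda^*\Theta_\Lambda J_\Lambda\ge-C$. For a bound in the other direction, let $J'_\Lambda=\exp(-tH^\tau_{V_\Lambda})\iota$. By~\eqref{eq:lipU}, we can fix $t>0$ so that $\|J'_\Lambda-\iota\|\le1/10$ for large $\Lambda$. Since $Q_\Lambda\ge0$,
\[
(J'_\Lambda)^*\Theta_\Lambda J'_\Lambda\le(J'_\Lambda)^*H^\tau_{V_\Lambda}J'_\Lambda\le\frac1{2\e t}.
\]
Any $J''$ with $\|J''-\iota\|\le1/10$ satisfies
\begin{equation}\label{eq:compress}
\|(J'')^*\Theta J''-\Theta\|\le\tfrac14\|\Theta\|,\qquad\Theta\in\Bh .
\end{equation}
The two bounds thus give $\|\Theta_\Lambda\|\le C+\frac14\|\Theta_\Lambda\|$, so $\Theta_\Lambda$ is bounded for large $\Lambda$.

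Let $\Theta_{\Lambda_n}\to\Theta$ with $\Lambda_n\to\infty$. Then $Q_{\Lambda_n}\to H^\tau_V-\Theta$, and~\eqref{eq:sandwich} with $\Psi_n=J_{\Lambda_n}u$ shows that the form of $H^\tau_V-\Theta$ at $Ju$ equals $\fq(Ju)$. Hence $J^*\Theta J$ is the same for all limit points $\Theta$, and by~\eqref{eq:compress} so is $\Theta$. Thus $\Theta_\Lambda$ converges, and Theorem~\ref{thm:exist} gives norm resolvent convergence of $Q_\Lambda$.
\end{proof}

For commuting $B_j$ we have $\mathcal I(V)=0$, in agreement with~\cite{ALLV}. Since $\min\{x,y\}\le\sqrt{xy}$, condition~\eqref{eq:I} also holds for arbitrary $B_j$ when $V\in\cV_{-3/2}$. The exponent $3/2$ cannot be improved.

\begin{example}
Let $X=\{k\in\mathbb R:|k|\ge1\}$ with the Lebesgue measure, $\omega(k)=|k|$, and $\hs=\mathbb C^2$. Set $V(k)=|k|^\gamma\sigma_x$ for $k>0$, and $V(k)=|k|^\gamma\sigma_z$ for $k<0$. By Theorem~\ref{thm:main}, this model can be renormalized if and only if $\gamma<1/2$. On the other hand, $\mathcal I(V)$ is a multiple of
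\[
\int_1^\infty\!\!\int_1^\infty\min\{k,p\}\,(kp)^{2\gamma-2}\,\dd k\,\dd p,
\]
which is finite only for $\gamma<1/4$. For $1/4\le\gamma<1/2$ the model therefore exists, but the second-order counterterm does not produce it.
\end{example}

\subsection{Polynomial counterterms below the threshold}
Let $\hs$ be arbitrary again. Each chord carries one factor $V$ and one factor $W$. So, for regular $V$ and $16|\zeta|\,|V|_\tau<1$, Prop.~\ref{prop:fixed} gives a convergent expansion
\begin{equation}
E^\tau(\zeta V,\zeta V^*)=\sum_{n\ge1}\zeta^{2n}E^\tau_{(n)}(V),\qquad E^\tau_{(1)}(V)=\int\frac{1-\e^{-\tau\omega}}\omega\,V^*V\,\dd\mu .
\end{equation}
The coefficients are self-adjoint, and can be computed by iterating~\eqref{eq:ren}.

\begin{proposition}\label{prop:poly}
Let $1<s<2$, $V\in\cW\cap\cV_{-s}$, and $|V|_\tau<1/32$. If $N$ is an integer with $(N+1)(2-s)\ge1$, then $H(V_\Lambda)+\sum_{n=1}^NE^\tau_{(n)}(V_\Lambda)$ converges in the norm resolvent sense to $H^\tau_V+A$, for some $A=A^*\in\Bh$.
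\end{proposition}
\begin{proof}
We first show that the difference $\Delta^t=E^t-E^{t/2}$ has norm at most $1/t$ on the regular pairs in $\mathcal O_t$. Let $Z$ and $Z'$ solve~\eqref{eq:ren} on $[0,t]$ and $[0,t/2]$, with kernels $M$ and $M'$. Put
\[
K=\int_{t/2}^t\Sigma[Z](u)\,\dd u,\qquad\theta=\int_0^{t/2}\|\Sigma[Z](u)-\Sigma[Z'](u)\|\,\dd u<\infty .
\]
By Lemma~\ref{lem:tree}, $\|K\|\le1/(4t)$. On $[0,t/2]$ we have $\|M-M'\|\le\|K\|+\theta$, so $\|Z(u)-Z'(u)\|\le2u(\|K\|+\theta)$ by~\eqref{eq:Y}. Lemma~\ref{lem:tree} then gives $\theta\le(\|K\|+\theta)/4$. Hence $\|\Delta^t\|\le\|K\|+\theta\le1/t$.

For $t\le\tau$, let $\varrho^t_\Lambda$ be the sum of the terms of degree greater than $2N$ in the Taylor series of $\zeta\mapsto\Delta^t(\zeta V_\Lambda,\zeta V_\Lambda^*)$, evaluated at $\zeta=1$. Cauchy's estimates give
\begin{equation}\label{eq:tail}
\|\varrho^t_\Lambda\|\le2\,t^{-1}\bigl(16|V|_t\bigr)^{2N+2}.
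\end{equation}
By the argument used for~\eqref{eq:lipU}, $\Delta^t(\zeta V_\Lambda,\zeta V_\Lambda^*)$ converges as $\Lambda\to\infty$, uniformly for $|\zeta|\le1$. Therefore $\varrho^t_\Lambda$ converges for each $t$. For fixed $\Lambda$, \eqref{eq:regsigma} shows that $E^t(\zeta V_\Lambda,\zeta V_\Lambda^*)\to0$ as $t\to0$, uniformly for $|\zeta|\le1$. With $t_j=2^{-j}\tau$, we thus have
\[
E^\tau(V_\Lambda)-\sum_{n=1}^NE^\tau_{(n)}(V_\Lambda)=\sum_{j\ge0}\varrho^{t_j}_\Lambda .
\]

Let $\alpha=2-s\in(0,1)$. Summing geometric series gives
\[
\sum_{j\ge0}2^{j\alpha}\min\{t_j/\omega,\,1/\omega^2\}\le C\min\{\omega^{-1},\omega^{-s}\},
\]
so the numbers $y_j=2^{j\alpha}|V|_{t_j}^2$ are summable. Since $(N+1)\alpha\ge1$, \eqref{eq:tail} yields $\|\varrho^{t_j}_\Lambda\|\le Cy_j^{N+1}$, uniformly in $\Lambda$. By dominated convergence, $\sum_j\varrho^{t_j}_\Lambda$ converges as $\Lambda\to\infty$, and the claim follows from Theorem~\ref{thm:exist}.
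\end{proof}

\section{Concluding remarks}
The self-energy renormalizability of a GSB model depends only on the growth of its form factors: the condition $V\in\cV_{-2}$ is necessary and sufficient. The algebra of the coupling operators enters only through the counterterm, which for non-commuting operators may have to go beyond the second order.

Some questions remain. We have described $H^\tau_V$ through a convergent expansion of its semigroup, and we have not obtained an explicit description of its domain like those available for special couplings~\cite{Lon,HLV}. We do not claim that the order $N$ in Prop.~\ref{prop:poly} is the smallest possible when $s>3/2$. Our proofs also use the boundedness of $A$ and of the $B_j$. Finally, Theorem~\ref{thm:main} shows that form factors outside $\cV_{-2}$ require a different kind of renormalization, and it would be interesting to extend the schemes of~\cite{FHV1,FHV2} to non-commuting couplings.

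\end{document}
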